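\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Nonlinear gravitational waves and cosmic no-hair in Brans-Dicke Theory with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational waves of arbitrary amplitude are studied in Brans--Dicke theory with a positive cosmological constant. The waves carry both tensor polarizations and the scalar one, and have Gowdy symmetry on a three-torus. We determine the late time behaviour of all such solutions of the full field equations for every $\omega>-3/2$. For $\omega>-1$ the curvature converges, with all its derivatives, to that of de Sitter space, which proves the cosmic no-hair conjecture in this class. The waves are diluted, and the isotropic solution is the global attractor, in the larger range $\omega>-5/4$. This bound is sharp: below it, waves of any initial amplitude end up carrying a universal fraction of the energy and keep the universe anisotropic. The main tool is a new monotonic energy. It also removes the smallness assumption from the known leading asymptotics of polarized $T^2$-symmetric vacuum spacetimes in general relativity.
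\end{abstract}

\maketitle

\section{Introduction}

In General Relativity (GR) a positive cosmological constant $\Lambda$ is expected to drive a generic expanding universe towards de Sitter (dS) space. This is the cosmic no-hair conjecture, which Wald proved for homogeneous models \cite{Wald}. Gravitational waves give it a natural test, since they are inhomogeneities which exist even in vacuum. The same test can be applied to Brans--Dicke (BD) theory \cite{BD} with a cosmological constant (BD$\Lambda$ theory). There the waves have a third, scalar, polarization, and the answer may depend on the BD parameter $\omega$.

\"Ozer and Delice \cite{OD} obtained the gravitational waves of BD$\Lambda$ theory to first order in the amplitude and in $\Lambda$. From a cancellation in the second order energy flux they inferred a critical propagation distance, and argued that the conjecture holds for $\omega>-15/22$ and for $\omega<-3/2$. However, the conjecture concerns times much longer than $\Lambda^{-1/2}$, where such an expansion does not control the solution.

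The rigorous results which bear on this question come from the Einstein frame. For $p=2\omega+3>0$ the theory becomes GR with a scalar field in an exponential potential. If $p>1/3$ it has an isotropic solution with scale factor $T^p$. Homogeneous models were treated by Kitada and Maeda \cite{KM}. Stability under \emph{small} perturbations without symmetry was proved for a discrete set of $p>1$ by Heinzle and Rendall \cite{HR}, for all $p>1$ by Ringstr\"om \cite{RinPL}, and for $2/3<p<1$ by Bernhardt \cite{Bern}, who notes that $p=1$ is open. For \emph{large} data, Andr\'easson and Ringstr\"om \cite{AR} proved the conjecture in Gowdy symmetry for GR with Vlasov matter. Radermacher \cite{Rad} proved global existence for any nonnegative potential, but obtained the asymptotics only for a constant one. Inhomogeneous models with an exponential potential have been analysed under separability assumptions \cite{FIL,IO}.

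In this paper we solve the large data problem in Gowdy symmetry for all $\omega>-3/2$, that is, whenever the scalar is not a ghost. The future is taken to be the direction in which the Einstein frame area of the wave fronts grows. We find two thresholds.
\begin{itemize}
\item The Jordan frame metric approaches an expanding dS space if and only if $\omega>-1$.
\item The isotropic solution attracts all solutions if and only if $\omega>-5/4$, that is, $p>1/2$. For $p<1/2$ every inhomogeneous solution has, at late times, the Einstein frame scale factors $T^{1-p},T^p,T^p$.
\end{itemize}
To our knowledge these results are new for large data at every finite $\omega$. For $p\le 2/3$ and $p=1$ they appear to be new even for small data.

Several of our tools are borrowed. The shift of the scalar field which removes the potential from its wave equation is due to Feinstein, Ib\'a\~nez and Labraga \cite{FIL}. After this shift, the case $\omega>-1$ yields to light cone estimates of the type used in \cite{AR,Rad}. Energies with lower order corrections go back to \cite{CBM,RinWM}, and the conserved charges of the target space were exploited in \cite{RinWM}. Averaged systems similar to ours were derived near the attractor of $T^2$-symmetric vacuum spacetimes in \cite{LS,BIL}. The new ingredient is the monotonic energy (\ref{F}), together with the proof that it decays for arbitrary data.

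Section II reduces the field equations to a wave map system and collects elementary estimates. Section III treats the energy of the waves. In Section IV we derive the late time behaviour and state it precisely (IV.C), and then discuss free particles and an application to vacuum GR. Section V summarizes the results and their limits.

\section{Nonlinear Field Equations}

The vacuum BD$\Lambda$ action in the Jordan frame is
\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\left[\phi(R-2\Lambda)-\frac{\omega}{\phi}g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right].
\end{equation}
We assume $\Lambda>0$, $\phi>0$, $\omega>-3/2$, and define
\begin{equation}
p=2\omega+3,\qquad \kappa=\frac32-\frac1{2p}=\frac{3\omega+4}{2\omega+3}.
\end{equation}
The number $\kappa$ increases with $\omega$. It equals $1/2$ at $\omega=-5/4$ and $1$ at $\omega=-1$. In terms of $\tilde g=\phi g$ and $\chi=\sqrt{p/2}\,\ln\phi$ the Lagrangian is $\tilde R-(\partial\chi)^2-2V$, with $V=\Lambda/\phi=\Lambda e^{-\sqrt{2/p}\,\chi}$.

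We consider waves travelling in both directions along a periodic coordinate $\theta$. They are described by the Gowdy metric on $T^3$,
\begin{equation}\label{gowdy}
\tilde g=t^{-1/2}e^{\lambda/2}(-dt^2+\alpha^{-1}d\theta^2)+t\left[e^P(dx+Q\,dy)^2+e^{-P}dy^2\right],
\end{equation}
where all functions, including $\chi$, depend on $(t,\theta)$. With $\mathcal D\psi=(t\alpha^{-1/2}\psi_t)_t-(t\alpha^{1/2}\psi_\theta)_\theta$, the field equations are \cite{Rad}
\begin{align}
\alpha_t/\alpha&=-4t^{1/2}e^{\lambda/2}V,\label{r1}\\
\lambda_t&=t\left[P_t^2+\alpha P_\theta^2+e^{2P}(Q_t^2+\alpha Q_\theta^2)+2(\chi_t^2+\alpha\chi_\theta^2)\right]-4t^{1/2}e^{\lambda/2}V,\label{r2}\\
\lambda_\theta&=2t\left(P_tP_\theta+e^{2P}Q_tQ_\theta+2\chi_t\chi_\theta\right),\label{r3}\\
\mathcal DP&=t\alpha^{-1/2}e^{2P}(Q_t^2-\alpha Q_\theta^2),\qquad
\mathcal DQ=-2t\alpha^{-1/2}(P_tQ_t-\alpha P_\theta Q_\theta),\label{r4}\\
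\mathcal D\chi&=-t^{1/2}\alpha^{-1/2}e^{\lambda/2}\,dV/d\chi.\label{r5}
\end{align}
We use one known theorem about them \cite{Rad}: \emph{for smooth $V\ge0$, smooth data at $t=t_0>0$ which satisfy the constraint (\ref{r3}) have a unique smooth solution on $[t_0,\infty)\times T^3$.} By rescaling $x$ and $y$ we set $t_0=1$. No further condition is imposed on the data.

\subsection{Wave Map Form of the Equations}

Equations (\ref{r1}) and (\ref{r5}) give $\mathcal D\chi=\mathcal D(\ln t)/\sqrt{2p}$. We therefore introduce
\begin{equation}
\tau=\ln t,\qquad S=\sqrt2\,\chi-\frac{\tau}{\sqrt p},\qquad \sigma=\frac{1}{t\sqrt\alpha},\qquad W=2t^{3/2}e^{\lambda/2}V>0,
\end{equation}
so that $\mathcal DS=0$. The Jordan frame fields become
\begin{align}
g&=\frac{W}{2\Lambda}(-d\tau^2+\sigma^2d\theta^2)+e^{2(\kappa-1)\tau-S/\sqrt p}\left[e^P(dx+Q\,dy)^2+e^{-P}dy^2\right],\label{jordan}\\
\phi&=e^{\tau/p+S/\sqrt p}.
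\end{align}
The plus, cross and scalar modes form a map $u=(P,Q,S)$ into $\mathcal N=\mathbb H^2\times\mathbb R$, with metric
\begin{equation}
h=\tfrac12\left(dP^2+e^{2P}dQ^2+dS^2\right).
\end{equation}
Norms, dot products and the connection $\nabla$ will refer to $h$. Let
\begin{equation}
X=\sigma^{-1}\partial_\theta,\qquad U=\partial_\tau u,\qquad Y=Xu,\qquad \varepsilon=|U|^2+|Y|^2 .
\end{equation}
On substituting in (\ref{r1})--(\ref{r5}), the terms linear in the derivatives of $S$ cancel, and we obtain
\begin{align}
&\sigma_\tau=(W-1)\sigma,\qquad (\ln W)_\tau=\kappa-W+\varepsilon,\qquad X\ln W=2U\cdot Y,\label{geo}\\
&\nabla_\tau U-\nabla_XY=-WU,\qquad \nabla_\tau Y-\nabla_XU=(1-W)Y.\label{wm}
\end{align}
The last equation expresses $[\partial_\tau,X]=(1-W)X$. The ratio $\varepsilon/W$ is the energy density of the waves divided by that of the potential.

Integrals without limits are taken over the circle, with $d\theta$ understood. We use
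\begin{equation}
\ell=\int\sigma,\qquad r=\int\sigma|Y|,\qquad \langle\psi\rangle=\frac1\ell\int\sigma\psi,\qquad w=\langle W\rangle,\qquad z=\langle\varepsilon\rangle .
\end{equation}
Thus $r$ is the length of the closed curve $u(\tau,\cdot)$ in $\mathcal N$. An overdot denotes $d/d\tau$, so that $\dot\ell=(w-1)\ell$. The positive constants $C$ and $\delta$ may depend on the solution and change from line to line.

\subsection{Background Solutions}

For $\kappa>0$ the system has the solution $u=\mathrm{const}$, $W=\kappa$, $\sigma=e^{(\kappa-1)\tau}$. This is the known isotropic solution. In the Jordan frame it is dS space with a time dependent scalar field and Hubble constant
\begin{equation}\label{H}
H=(\kappa-1)\sqrt{\frac{2\Lambda}{\kappa}}=(\omega+1)\sqrt{\frac{2\Lambda}{(2\omega+3)(3\omega+4)}} .
\end{equation}
It expands for $\omega>-1$, is flat for $\omega=-1$, and contracts for $\omega<-1$. In the Einstein frame it always expands, as $T^p$.

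We call a solution homogeneous if $Y\equiv0$. By uniqueness for the Cauchy problem, this holds as soon as $u$ and $U$ are independent of $\theta$ on one slice. These are the Bianchi I solutions, and they obey $\dot\varepsilon=-2W\varepsilon$. For $\kappa>0$, equations (\ref{invW}) and (\ref{low}) below show that they converge exponentially to a background solution. From now on we consider inhomogeneous solutions.

\subsection{Estimates along the Light Cones}

By (\ref{geo}),
\begin{equation}\label{invW}
(1/W)_\tau=1-(\kappa+\varepsilon)/W .
\end{equation}
Since $\varepsilon\ge0$, it follows that
\begin{equation}\label{low}
W\ge\kappa-Ce^{-\kappa\tau}\qquad(\kappa>0).
\end{equation}
With $\partial_\pm=\partial_\tau\pm X$ and $A_\pm=U\pm Y$, equations (\ref{wm}) read
\begin{equation}\label{null}
\nabla_\mp A_\pm=\left(\tfrac12-W\right)A_\pm-\tfrac12A_\mp .
\end{equation}
Hence the Lipschitz functions $|A_\pm|$ satisfy
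\begin{equation}\label{absA}
\partial_\mp|A_\pm|\le\left(\tfrac12-W\right)|A_\pm|+\tfrac12|A_\mp|
\end{equation}
almost everywhere. Let $M(\tau)=\max_{\theta,\pm}|A_\pm|$ and $W_0(\tau)=\min_\theta W$. We multiply (\ref{absA}) by $\exp\int_0^\tau(W_0-\frac12)$ and integrate along the characteristics. Gronwall's inequality gives $M\le M(0)\exp\int_0^\tau(1-W_0)$, so
\begin{equation}\label{Mbound}
\varepsilon\le M^2\le Ce^{-2(\kappa-1)\tau}\qquad(\kappa>0).
\end{equation}
For $\kappa\ge1$, (\ref{invW}) then confines $W$ to a compact subset of $(0,\infty)$.

Inequality (\ref{absA}) also gives
\[
\partial_\tau(\sigma|A_\pm|)\mp\partial_\theta|A_\pm|\le\tfrac12\sigma\left(|A_\mp|-|A_\pm|\right).
\]
Adding the two signs shows that $\int\sigma(|A_+|+|A_-|)$ does not increase. Therefore, for every $\kappa$,
\begin{equation}\label{rbound}
r\le C .
\end{equation}

\section{Energy of the Gravitational Waves}

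The estimate (\ref{Mbound}) gives no decay when $\kappa\le1$, that is, when $\omega\le-1$. We assume $\kappa\le1$ throughout this section.

\subsection{A Monotonic Energy}

Equations (\ref{geo}) and (\ref{wm}) imply the balance laws
\begin{align}
(\sigma\varepsilon)_\tau&=(2U\cdot Y)_\theta+\sigma\left[(1-W)\varepsilon-2|U|^2\right],\label{b1}\\
(\sigma W)_\tau&=\sigma W(\kappa-1+\varepsilon),\label{b2}\\
\left[\sigma(1+\ln W)\right]_\tau&=\sigma\left[(W-1)\ln W+\kappa-1+\varepsilon\right].\label{b3}
\end{align}
Define the nonnegative quantities
\begin{equation}
K=\int\sigma|U|^2,\qquad G=\int\sigma|Y|^2,\qquad E=K+G,\qquad Z=\int\sigma(W-1)\ln W .
\end{equation}
We add (\ref{b1}) and (\ref{b2}), subtract (\ref{b3}), and add $(1-\kappa)\sigma_\tau=(1-\kappa)(W-1)\sigma$. The terms containing $\varepsilon$ or $\kappa$ cancel on the right, leaving
\begin{equation}\label{F}
F=\int\sigma\left(\varepsilon+W-\ln W-\kappa\right),\qquad \dot F=-2K-Z\le0 .
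\end{equation}
Since $0\le W-1-\ln W\le(W-1)\ln W$, we have
\begin{equation}\label{Fup}
E\le F\le E+Z+(1-\kappa)\ell .
\end{equation}

By the constraint in (\ref{geo}), the oscillation of $\ln W$ on a slice is at most $E\le F(0)$. If $\kappa<1$, then $1+W+|\ln W|\le C(W-\ln W-\kappa)$. Together with $r^2\le\ell G$, these facts give
\begin{equation}\label{small}
\ell\max_\theta\left(1+W+|\ln W|\right)+E+r\le CF\qquad(\kappa<1).
\end{equation}
It follows that $r^2\max_\theta(1+W+|\ln W|)\le C$. This last bound also holds for $\kappa=1$, by (\ref{rbound}) and the bounds on $W$. The elementary inequalities
\[
(W-1)^2\le(1+W)(W-1)\ln W,\qquad (\ln W)^2\le(1+|\ln W|)(W-1)\ln W
\]
now yield, for all $\kappa\le1$,
\begin{equation}\label{rZ}
r^2\int\sigma\left[(W-1)^2+(\ln W)^2\right]\le CZ .
\end{equation}

\subsection{Decay of the Energy}

The dissipation in (\ref{F}) contains neither $G$ nor $\ell$. We recover both from the convexity of the distance $d$ on $\mathcal N$.

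The space $\mathcal N$ is complete, simply connected and nonpositively curved. Hence $f(u,c)=\exp\left[d(u,c)^2\right]$ is smooth, and by Hessian comparison
\begin{equation}\label{convex}
f_{uu}\ge2fh,\qquad f_{cc}\ge2fh,
\end{equation}
where subscripts denote covariant derivatives. Let $c(\tau)$ be the unique minimum point of $\int\sigma f(u,\cdot)$, a centre of mass in the spirit of \cite{Karcher}. It is smooth by the implicit function theorem, and
\begin{equation}\label{centre}
\int\sigma f_c=0 .
\end{equation}
The closed ball of radius $r$ about any point of the curve $u(\tau,\cdot)$ is convex and contains the curve. Projection onto this ball does not increase distances, so the ball contains $c$. Thus $d(u,c)\le r\le C$. As $\mathcal N$ is homogeneous, $f$ and its second derivatives are bounded along the solution, and $|f_u|+|f_c|\le Cr$.

Differentiating (\ref{centre}) gives
\begin{equation}\label{cdot}
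\int\sigma f_{cc}(\dot c,\cdot)=-\int\sigma\left[f_{uc}(U,\cdot)+(W-a)f_c\right],
\end{equation}
where $a(\tau)$ is arbitrary because of (\ref{centre}). Taking $a=1$ and using (\ref{convex}) and (\ref{rZ}), we find
\begin{equation}\label{cbound}
\ell|\dot c|^2\le C(K+Z).
\end{equation}

Let $I=\int\sigma f_u(U)$. The wave map equation and an integration by parts give
\begin{equation}\label{virial}
\dot I=-I+\int\sigma\left[f_{uu}(U,U)-f_{uu}(Y,Y)+f_{uc}(U,\dot c)\right].
\end{equation}
Now put $J=I+\int\sigma(1+\ln W)f$. In its derivative the term $-I$ cancels. By (\ref{b3}) and (\ref{centre}),
\begin{align}
\dot J=\int\sigma\Big\{&\left[(W-1)\ln W-(1-\kappa)+\varepsilon\right]f+f_{uu}(U,U)-f_{uu}(Y,Y)\nonumber\\
&+f_{uc}(U,\dot c)+\ln W\left[f_u(U)+f_c(\dot c)\right]\Big\}.
\end{align}
Here $f\ge1$, and $f|Y|^2-f_{uu}(Y,Y)\le-|Y|^2$ by (\ref{convex}). The second line contributes at most $C(K+Z)$, by the Cauchy--Schwarz inequality, (\ref{rZ}) and (\ref{cbound}). Hence
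\[
\dot J\le-G-(1-\kappa)\ell+C(K+Z).
\]
By (\ref{F}) and (\ref{Fup}), every sufficiently large constant $C_1$ satisfies
\begin{equation}\label{strict}
\frac{d}{d\tau}(J+C_1F)\le-F .
\end{equation}

If $\kappa<1$, then $|J|\le CF$ by (\ref{small}). So $J+C_1F$ is comparable to $F$ for large $C_1$, and (\ref{strict}) gives exponential decay.

If $\kappa=1$, (\ref{strict}) first shows that $J\le C$. Since $W$ stays in a compact subset of $(0,\infty)$,
\[
J\ge\ell-C\int\sigma(|U|+|\ln W|)\ge\ell-C\sqrt{\ell F},
\]
so $\ell$ is bounded. By (\ref{b3}), $\int\sigma(1+\ln W)$ is nondecreasing. Thus (\ref{strict}) remains true if $J$ is replaced by $\tilde J=I+\int\sigma(1+\ln W)(f-1)$. Moreover $|\tilde J|\le C(r\sqrt{\ell K}+\ell r^2)\le CF$, and we conclude as before.

We have shown that, for arbitrary data and all $\kappa\le1$,
\begin{equation}\label{decay}
F\le Ce^{-\delta\tau}.
\end{equation}

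\subsection{The Adiabatic Invariant}

Let $\kappa<1$. By (\ref{small}) and (\ref{decay}), $\ell\to0$, so every wave eventually becomes short compared with the Hubble length. We now derive the corresponding adiabatic law with error bounds.

We do not yet know that $w$ is bounded. However, $\int_0^\tau w=\tau+\ln[\ell(\tau)/\ell(0)]\le\tau+C$, and an integration by parts gives
\begin{equation}\label{integrable}
\int_\tau^\infty(1+w)e^{-\delta s}ds\le C(1+\tau)e^{-\delta\tau}.
\end{equation}
Averaging (\ref{b2}) and (\ref{b1}), with $\Delta=\langle|U|^2-|Y|^2\rangle$, we have
\begin{equation}\label{avg}
\dot w=w(\kappa-w)+\langle W\varepsilon\rangle,\qquad
\dot z=(1-2w)z-\Delta-\langle(W-w)\varepsilon\rangle .
\end{equation}

Let $\Pi$ be parallel transport along the geodesic from $u$ to $c$, and let $\bar U=\langle\Pi U\rangle$. The inhomogeneous part of the energy is
\begin{equation}
q=z-|\bar U|^2=\left\langle|\Pi U-\bar U|^2+|Y|^2\right\rangle\le z .
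\end{equation}
It never vanishes for an inhomogeneous solution. We will bound every error term by a multiple of $q$. First, $r\le\ell\sqrt q$, and the constraint in (\ref{geo}) gives $|W-w|\le Cw\ell\sqrt{zq}$. Also $\langle|\varepsilon-|\bar U|^2|\rangle\le3\sqrt{zq}$ and $\langle W-w\rangle=0$. With $\ell z=E$ and (\ref{small}), we obtain
\begin{equation}\label{err}
r^2z\le CF^2q,\qquad |\langle(W-w)\varepsilon\rangle|\le CwFq .
\end{equation}

Next we treat $\Delta$. With $v=\exp_c^{-1}u$ we have $f_u(U)=2f\,v\cdot\Pi U$, and (\ref{centre}) reads $\langle fv\rangle=0$. Therefore
\begin{equation}\label{Gamma}
\Gamma\equiv\frac{I}{2\ell}=\left\langle fv\cdot(\Pi U-\bar U)\right\rangle=O(r\sqrt q)=O(Fq).
\end{equation}
Near the diagonal the distance function has the standard expansions
\begin{equation}\label{expand}
f_{uu}=2h+O(r^2),\quad f_{cc}=2h+O(r^2),\quad f_{uc}(\xi,\zeta)=-2\,\Pi\xi\cdot\zeta+O(r^2|\xi||\zeta|).
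\end{equation}
Then (\ref{cdot}) with $a=w$ gives
\begin{equation}\label{cU}
\dot c=\bar U+O\left((1+w)\ell^2q\sqrt z\right)=\bar U+O(F^2\sqrt z).
\end{equation}
The first form shows that $\bar U\cdot\dot c=|\bar U|^2+O(F^2q)$. Inserting these expansions in (\ref{virial}), we find
\begin{equation}\label{Gdot}
\dot\Gamma=-w\Gamma+\Delta-|\bar U|^2+O(F^2q).
\end{equation}

Finally we control $|\bar U|^2$ by a conserved charge. Represent $\mathbb H^2$ by unit timelike vectors $\nu\in\mathbb R^{2,1}$, and put
\[
j=\tfrac1{\sqrt2}(\nu\times\nu_\tau,\,S_\tau)\in\mathbb R^{2,1}\times\mathbb R .
\]
By (\ref{wm}), $j_\tau+Wj=\frac1{\sqrt2}X(\nu\times X\nu,\,XS)$, so $e^\tau\ell\langle j\rangle$ is constant. The Lorentzian square $b$ of $\langle j\rangle$ is invariant under isometries of $\mathcal N$. We may thus compute it, at any given time, with $c$ at the vertex of the hyperboloid. There the timelike component of $j$ is $O(r|U|)$, and its spacelike part is a fixed rotation of $\Pi U$ up to $O(r^2|U|)$. Hence
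\begin{equation}\label{b}
b=\frac{\mathrm{const}}{e^{2\tau}\ell^2},\qquad \dot b=-2wb,\qquad b=|\bar U|^2+O(r^2z)=|\bar U|^2+O(F^2q).
\end{equation}

Set $\hat q=z-b+\Gamma$ and $m=e^\tau\ell^2$, so that $\dot m=(2w-1)m$. Equations (\ref{avg})--(\ref{b}) give
\begin{equation}
\hat q=q\,[1+O(F)],\qquad \frac{d}{d\tau}(m\hat q)=O\big((1+w)F\big)\,mq .
\end{equation}
At late times $\hat q>0$. By (\ref{decay}) and (\ref{integrable}), $\ln(m\hat q)$ converges at an exponential rate. Since $mb=O(e^{-\tau})$ and $m\Gamma=O(F)$, there is a constant $\mathcal A$ with
\begin{equation}\label{adiabatic}
e^\tau\ell^2z=\mathcal A+O(e^{-\delta\tau}),\qquad \mathcal A>0 .
\end{equation}

\section{Late Time Behaviour of Gravitational Waves in BD$\Lambda$ Theory}

\subsection{The Range $\omega>-1$}

Here $0<2(\kappa-1)<\kappa$, so (\ref{invW}) and (\ref{Mbound}) give $W=\kappa+O(e^{-2(\kappa-1)\tau})$. Integrating $\sigma_\tau=(W-1)\sigma$ and $u_\tau=U$, we see that $e^{(1-\kappa)\tau}\sigma$ converges uniformly to a positive function of $\theta$, and that $u$ converges uniformly to a map $u_\infty(\theta)$.

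To control the curvature, let $A^{(k)}_\pm=\nabla_X^kA_\pm$. Commuting (\ref{null}) with $\nabla_X$ gives
\begin{equation}
\nabla_\mp A_\pm^{(k)}=\left[\tfrac12-W+k(1-W)\right]A_\pm^{(k)}-\tfrac12A_\mp^{(k)}+N_\pm^{(k)},
\end{equation}
where $N_\pm^{(0)}=0$ and
\[
N_\pm^{(k+1)}=\nabla_XN_\pm^{(k)}-(k+1)(XW)A_\pm^{(k)}+\mathcal R(A_\mp,Y)A_\pm^{(k)} .
\]
The curvature $\mathcal R$ of $\mathcal N$ is parallel, and $XW=2WU\cdot Y$. So $N^{(k)}_\pm$ is a sum of terms which are at least cubic in $A^{(0)},\dots,A^{(k-1)}$ and have bounded coefficients. At late times $k(1-W)\le0$. The argument which gave (\ref{Mbound}) therefore gives $A_\pm^{(k)}=O(e^{-(\kappa-1)\tau})$ for all $k$, by induction. Time derivatives obey the same bound, by the field equations.

With $N=\sqrt{W/2\Lambda}$ and $a_\perp=e^{(\kappa-1)\tau-S/(2\sqrt p)}$, an orthonormal frame of (\ref{jordan}) is
\begin{equation}\label{frame}
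N^{-1}\partial_\tau,\qquad N^{-1}X,\qquad a_\perp^{-1}e^{-P/2}\partial_x,\qquad a_\perp^{-1}e^{P/2}(\partial_y-Q\partial_x).
\end{equation}
Its commutator coefficients are $N^{-1}$ times polynomials in $W$ and in the components of $U$ and $Y$ in the coframe $(dP,e^PdQ,dS)$. This coframe has constant connection coefficients on $\mathcal N$. Hence the commutator coefficients and all their frame derivatives differ from their background values by $O(e^{-(\kappa-1)\tau})$. In the frame (\ref{frame}) we thus have
\begin{equation}\label{nohair}
R_{abcd}=H^2(g_{ac}g_{bd}-g_{ad}g_{bc})+O(e^{-(\kappa-1)\tau}),
\end{equation}
and every covariant derivative of the Riemann tensor is $O(e^{-(\kappa-1)\tau})$.

\subsection{The Range $-3/2<\omega\le-1$}

We begin with the averages for $\kappa<1$. Let $\hat z=\mathcal A/m$. By (\ref{adiabatic}), $z=\hat z\,[1+O(e^{-\delta\tau})]$. Then (\ref{avg}) and (\ref{err}) reduce to a perturbed Lotka--Volterra system,
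\begin{equation}\label{LV}
\dot w=w\left[\kappa-w+(1+\eta)\hat z\right],\qquad \dot{\hat z}=(1-2w)\hat z,\qquad \eta=O(e^{-\delta\tau}).
\end{equation}
The first equation is linear in $1/w$. There are three cases.

\emph{The case $1/2<\kappa<1$.} By (\ref{low}), $\hat z=O(e^{-(2\kappa-1)\tau})$. Since $2\kappa-1<\kappa$, the first equation gives $w=\kappa+O(e^{-(2\kappa-1)\tau})$. Hence $e^{(2\kappa-1)\tau}z$ and $e^{(1-\kappa)\tau}\ell$ have positive limits.

\emph{The case $\kappa=1/2$.} By (\ref{low}), $d\ln\hat z/d\tau\le Ce^{-\tau/2}$, so $\hat z$ has a finite limit $z_\infty\ge0$. Then $w\to1/2+z_\infty$, and the second equation forces $z_\infty=0$. The function $\beta=d(1/\hat z)/d\tau=(2w-1)/\hat z$ satisfies
\[
\dot\beta=(w-1)\beta+2w(1+\eta).
\]
Thus $\beta\to2$, which gives $2\tau z\to1$.

\emph{The case $\kappa<1/2$.} Let $z_*=1/2-\kappa$, $\xi=\ln2w$ and $\zeta=\ln(\hat z/z_*)$. Then
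\[
\dot\xi=-\tfrac12(e^\xi-1)+z_*(e^\zeta-1)+\eta\hat z,\qquad \dot\zeta=-(e^\xi-1).
\]
Volterra's function $\Phi=e^\xi-1-\xi+z_*(e^\zeta-1-\zeta)$ obeys
\[
\dot\Phi=-\tfrac12(e^\xi-1)^2+(2w-1)\eta\hat z .
\]
Since $\hat z\le C(1+\Phi)$, Gronwall's inequality and (\ref{integrable}) show that $\Phi$ is bounded. So $(\xi,\zeta)$ stays in a compact set, on which
\[
\frac{d}{d\tau}(\xi\zeta)\ge C^{-1}\zeta^2-C\xi^2-C|\eta| .
\]
For small $\gamma>0$, the function $\Phi-\gamma\xi\zeta$ is comparable to $\xi^2+\zeta^2$, and its derivative is at most $-C^{-1}(\xi^2+\zeta^2)+C|\eta|$. Therefore $(w,z)\to(1/2,z_*)$ exponentially, and $e^\tau\ell^2\to\mathcal A/z_*$.

In all three cases $w$ and $\hat z$ are bounded. Hence $W-w=O(F)$, and since $[\ln(\sigma/\ell)]_\tau=W-w$, the ratio $\sigma/\ell$ converges uniformly to a positive function. From $r\le\ell\sqrt z$, (\ref{cU}), (\ref{b}) and (\ref{adiabatic}) we also get
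\begin{equation}\label{rc}
\sqrt m\,(r+|\dot c|)\le Ce^{-\delta\tau}.
\end{equation}
As $m$ is bounded below, $u$ converges uniformly and exponentially to a point of $\mathcal N$.

It remains to bound $\varepsilon$ pointwise, and here we include $\kappa=1$. By (\ref{null}),
\[
\partial_\mp|A_\pm|^2=(1-2W)|A_\pm|^2-A_+\cdot A_- .
\]
The last term is removed by passing to $B_\pm=|A_\pm|^2+\frac12f_u(A_\pm)$. Indeed, by (\ref{expand}) and the boundedness of $W$,
\begin{equation}\label{B}
\partial_\mp B_\pm=(1-2W)B_\pm+O\left(r^2M^2+(r+|\dot c|)M\right),\qquad B_\pm=|A_\pm|^2+O(rM).
\end{equation}
For $\kappa<1$, (\ref{rc}) turns this into $\partial_\mp(mB_\pm)=O(e^{-\delta\tau})(1+mM^2)$. Integrating along the characteristics, we obtain
\[
mM^2\le C+C\int_0^\tau e^{-\delta s}(1+mM^2)\,ds .
\]
So $mM^2$ is bounded, which means that $\varepsilon\le Cz$ everywhere.

For $\kappa=1$, $M$ is bounded by (\ref{Mbound}). The length $\ell$ is bounded above by Section III.B and below by (\ref{low}). Also $Z\le CF$, so $r^2+|\dot c|^2\le CF$ by (\ref{cbound}). Since $1-2W\le-1/2$ at late times, (\ref{B}) shows that $M$ decays exponentially. As in Section IV.A, it follows that $W\to1$ and that $\ln\sigma$ and $u$ converge, all uniformly and exponentially. The limit of $u$ is a point, because $r\to0$.

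\subsection{The No-Hair Theorem and Its Thresholds}

We can now collect what has been proved. Below, $\sim$ means that the ratio tends to one, and $\ell_0$, $z_0$ are positive constants depending on the solution.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\Lambda>0$ and $\omega>-3/2$, and consider any smooth inhomogeneous vacuum solution of BD$\Lambda$ theory of the form (\ref{gowdy}). As $\tau\to\infty$, both $u$ and $\ln(\sigma/\ell)$ converge uniformly and exponentially, and $W\to\max(\kappa,1/2)$ uniformly. Moreover:}
\begin{itemize}
\item[(a)] \emph{If $\omega>-1$, then $\ell\sim\ell_0e^{(\kappa-1)\tau}$ and $\varepsilon=O(e^{-2(\kappa-1)\tau})$. The Jordan frame curvature converges as in (\ref{nohair}), with all its derivatives, to that of dS space with the Hubble constant (\ref{H}).}
\item[(b)] \emph{If $\omega=-1$, then $\ell\to\ell_0$, and $\varepsilon\to0$ uniformly and exponentially.}
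\item[(c)] \emph{If $-5/4<\omega<-1$, then $\ell\sim\ell_0e^{(\kappa-1)\tau}$ and $\langle\varepsilon\rangle\sim z_0e^{-(2\kappa-1)\tau}$.}
\item[(d)] \emph{If $\omega=-5/4$, then $\ell\sim\ell_0\sqrt\tau\,e^{-\tau/2}$ and $\langle\varepsilon\rangle\sim1/(2\tau)$.}
\item[(e)] \emph{If $-3/2<\omega<-5/4$, then $\ell\sim\ell_0e^{-\tau/2}$ and}
\begin{equation}
\langle\varepsilon\rangle\to-\frac{4\omega+5}{4\omega+6}>0 .
\end{equation}
\end{itemize}
\emph{In (b)--(e) the limit of $u$ is independent of $\theta$. In (c)--(e) we have $\varepsilon\le C\langle\varepsilon\rangle$ pointwise.}
\medskip

In the Einstein frame the proper time behaves as $T\propto e^{\tau/(2p)}$. The scale factor is $e^{\tau/(2p)}\ell$ along the waves and $e^{\tau/2}$ across them. Up to time independent factors, the three scale factors are therefore asymptotic to
\begin{equation}
\begin{array}{ll}
(T^p,\;T^p,\;T^p) & \quad\text{for } p>1/2,\\
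(\sqrt{T\ln T},\;\sqrt T,\;\sqrt T) & \quad\text{for } p=1/2,\\
(T^{1-p},\;T^p,\;T^p) & \quad\text{for } 0<p<1/2 .
\end{array}
\end{equation}
Inhomogeneous data exist arbitrarily close to the background: take $W=\kappa$, $\sigma=1$, $U=0$ and $u$ nearly constant. Hence the isotropic solution is nonlinearly unstable for $1/3<p<1/2$. At $p=1/2$ the ratio of the scale factors still diverges, but only logarithmically.

\subsection{The Effects of the Waves on Free Particles}

In either frame the metric has the form $n^2(-d\tau^2+\sigma^2d\theta^2)+g_{AB}dx^Adx^B$. Consider a causal geodesic with affine parameter $s$, mass $m_0\ge0$ and momenta $k_\theta$, $k_A$. The $k_A$ are conserved. The Hamiltonian for evolution in $\tau$ is $\Omega=n^2d\tau/ds$, where
\[
\Omega^2=k_\theta^2/\sigma^2+\mu^2,\qquad \mu^2=n^2\left(m_0^2+g^{AB}k_Ak_B\right).
\]
The total derivative of a Hamiltonian equals its explicit one. Since $W$ and $\varepsilon$ are bounded,
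\begin{equation}
\frac{d\Omega^2}{d\tau}\le2\max(1-W,0)\,\Omega^2+C\mu^2 .
\end{equation}

In the Einstein frame $n^2$ is comparable to $e^{\tau/p}$, and $\mu^2\le Ce^{\tau/p}$. The limit of $2(1-W)$ is at most $2(1-\kappa)=1/p-1$. Hence $\Omega^2\le Ce^{\tau/p}$, and $s=\int^\tau n^2\Omega^{-1}d\tau$ diverges. So $\tilde g$ is future causally geodesically complete for all $\omega>-3/2$.

In the Jordan frame $n$ is bounded above and below. For $\kappa\ge1$, $\mu$ is bounded, and $\max(1-W,0)$ is integrable by (\ref{low}). Then $\Omega^2\le C(1+\tau)$, and $s$ diverges. For $\kappa<1$ and $k_A\ne0$ we have $\Omega\ge C^{-1}e^{(1-\kappa)\tau}$, and $s$ stays finite. So $g$ is future causally geodesically complete exactly when $\omega\ge-1$.

For $\omega>-1$, (\ref{nohair}) shows that the tidal acceleration between nearby particles at rest in the frame (\ref{frame}) tends to $H^2$ times their separation. The wave profile freezes at $u_\infty(\theta)$ and is stretched beyond the horizon. The proper radius of this horizon along $\theta$ is asymptotically $N\sigma\int_\tau^\infty\sigma^{-1}d\tau\to1/H$, whatever the amplitude and frequency of the waves.

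\subsection{Comparison With Vacuum General Relativity}

The same system governs polarized $T^2$-symmetric vacuum spacetimes of GR with $\Lambda=0$ and twist constant $\mathcal K\neq0$. Their equations \cite{Rad} follow from (\ref{r1})--(\ref{r4}) by setting $Q=\chi=0$ and making two changes. The term $4t^{1/2}e^{\lambda/2}V$ is replaced by $\mathcal K^2t^{-5/2}e^{\lambda/2+P}$, and the equation for $P$ becomes
\[
\mathcal DP=-\tfrac12\alpha^{-1/2}\mathcal K^2t^{-5/2}e^{\lambda/2+P}.
\]
The existence theorem of \cite{Rad} covers this case too. Put
\begin{equation}
W=\tfrac12\mathcal K^2t^{-3/2}e^{\lambda/2+P},\qquad u=(0,0,P+\tau).
\end{equation}
Then $\sigma_\tau=(W-1)\sigma$, $\mathcal D(P+\tau)=0$, $X\ln W=(P_\tau+1)XP$, and
\[
(\ln W)_\tau=-\tfrac32+P_\tau+\tfrac12\left[P_\tau^2+(XP)^2\right]-W=-2-W+\varepsilon .
\]
This is the system (\ref{geo}), (\ref{wm}) with $\kappa=-2$, so case (e) applies. For every such spacetime with $P_\theta\not\equiv0$ we obtain, uniformly in $\theta$,
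\begin{equation}
P+\ln t\to\mathrm{const},\qquad \mathcal K^2t^{-3/2}e^{\lambda/2+P}\to1,\qquad t\alpha\to\alpha_\infty(\theta)>0,\qquad \langle\varepsilon\rangle\to\tfrac52 .
\end{equation}
LeFloch and Smulevici \cite{LS} established this regime for data which start close to it, and Berger, Isenberg and Layne \cite{BIL} extended their result to a non-polarized subclass. In the smooth polarized class we now see that the leading asymptotics need no smallness assumption.

\section{CONCLUSION}

We have determined the future of all Gowdy symmetric gravitational waves of vacuum BD$\Lambda$ theory on $T^3$ with $\omega>-3/2$, without expanding in the amplitude or in $\Lambda$. In this class the Jordan metric tends to an expanding dS space precisely for $\omega>-1$. This interval contains the range $\omega>-15/22$ suggested by the weak field analysis of \cite{OD}, and the value $-15/22$ plays no role in the exact dynamics. The waves themselves are diluted down to $\omega=-5/4$. Below this value their energy settles at a fraction which depends only on $\omega$.

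The results have definite limits. They assume two Killing fields, so they complement the small data theorems of \cite{RinPL,Bern}, which assume none. For $\omega\le-1$ we control the metric and the connection, but make no claim about the curvature. The ghost range $\omega<-3/2$, which is also considered in \cite{OD}, is not covered, since the target metric is then indefinite. The instability for $p<1/2$, on the other hand, remains an instability when general perturbations are allowed. Stability without symmetry for $1/2<p\le2/3$ and for $p=1$ is left open.

\end{document}
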